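\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\J}{\mathcal J}
\newcommand{\Uad}{\mathcal U_{\rm ad}}
\newcommand{\LT}[2]{L^{#1}(0,T;#2)}
\newcommand{\HT}[1]{H^1(0,T;#1)}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Three-dimensional solvability and optimal control of a multi-species Cahn--Hilliard--Keller--Segel model with arbitrary chemotaxis}
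\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Colli, Gilardi, Signori and Sprekels proved that a controlled multi-species tumor growth model is well posed in planar domains when its chemotactic coefficients lie in $(0,1)$. We prove global strong well-posedness in dimensions two and three for arbitrary real coefficients, large data and nonnegative square integrable controls. No growth condition is imposed on the potential. Every weak solution is shown to be strong, and uniqueness holds among all weak solutions. The regularity required of the data and the sign condition on the mass source are necessary. We also obtain optimal controls and first-order necessary conditions. These results cover the logarithmic potential in three dimensions, although separation from the pure phases remains open in that case.

\medskip\noindent
{\bf AMS (MOS) Subject Classification:} 35K55, 35K52, 35B65, 49J20, 49K20.
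\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, and $T>0$. We study the initial-boundary value problem
\begin{alignat}{2}
&\dt\ph-\Delta\mu+\chi_\ph\Delta n=-m\ph+h(\ph)&&\quad\text{in }Q:=\Omega\times(0,T),\label{e1}\\
&-\Delta\ph+F'(\ph)=\mu&&\quad\text{in }Q,\label{e2}\\
&\dt a-\Delta a+\chi_a\dive(a\nabla\sigma)=a-a^2+u&&\quad\text{in }Q,\label{e3}\\
&\dt n-\Delta n=(\chi_\ph+c_\ph)\ph+c_nn+c_\sigma\sigma+c_0&&\quad\text{in }Q,\label{e4}\\
&\dt\sigma-\Delta\sigma=1-\sigma+a(\chi_a-\sigma)&&\quad\text{in }Q,\label{e5}\\
&\dn\ph=\dn\mu=\dn a=\dn n=\dn\sigma=0&&\quad\text{on }\partial\Omega\times(0,T),\label{e6}\\
&(\ph,a,n,\sigma)(0)=(\ph_0,a_0,n_0,\sigma_0)&&\quad\text{in }\Omega.\label{e7}
\end{alignat}
Here $\ph$ is the tumor fraction, $\mu$ its chemical potential, $a$ the tumor-induced vasculature, $n$ a nutrient and $\sigma$ an angiogenic factor. The standard examples of $F$ are the quartic double well and the logarithmic potential
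\[
F_{\log}(r)=r\ln r+(1-r)\ln(1-r)+c_2\,r(1-r),\qquad r\in(0,1).
\]
The source $u$ is a control, to be chosen in a set $\Uad$ so as to minimize
\begin{equation}\label{cost}
\J(\ph,u)=\frac{b_1}2\int_Q|\ph-\ph_Q|^2+\frac{b_2}2\iO|\ph(T)-\ph_\Omega|^2+\frac{b_3}2\int_Q|u|^2 .
\end{equation}

Agosti and Signori \cite{AS} analyzed an uncontrolled model of this type with more general couplings. They obtained weak solutions for $d=2,3$, and uniqueness of regular solutions for $d=2$. Problem \eqref{e1}--\eqref{cost} is due to Colli, Gilardi, Signori and Sprekels \cite{CGSS}. Their well-posedness theorem, on which their control theory rests, requires $d=2$ and $\chi_\ph,\chi_a\in(0,1)$. We improve it in three ways.
\begin{itemize}
\item The dimension may be three, and all coefficients are arbitrary real numbers.
\item The solution is unique among weak solutions, for which $a$ is merely in $L^2(Q)$ and no energy inequality is assumed.
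\item Well-posedness needs neither growth conditions on $F$ nor bounded controls. The regularity of the data and the sign condition on the mass source are optimal (Remark~\ref{sharp}).
\end{itemize}
The first-order optimality condition of \cite{CGSS} also extends to this setting. One conclusion of \cite{CGSS} is obtained only in part. We prove separation from the pure phases for all potentials allowed there if $d=2$, and for regular or sufficiently singular potentials if $d=3$. We do not prove it for $F_{\log}$ when $d=3$, where to our knowledge it is open even for the Cahn--Hilliard equation alone.

The main difficulty is the subsystem \eqref{e3}, \eqref{e5}. In terms of $w=\sigma-\chi_a$ it resembles chemotaxis with signal consumption. For such systems, global classical solutions in higher dimensions were obtained by Tao \cite{Tao} for small signals and by Lankeit and Wang \cite{LW} for large logistic damping. Recently Shi, Wang and Yang \cite{SWY} treated large data without damping. They use an entropy identity that holds when a nonnegative attractant is consumed. Here $w$ has no sign. If $\chi_a>1$ and $0\le\sigma_0\le1$, then $w\le0$: the vessels produce their own attractant, and the cancellation behind that identity is lost.

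We use the logistic term to prove an alternative on every parabolic cylinder. If the scaled mass of $a$ is small, the scaled Dirichlet integral of $w$ decays. If it is not small, $\sup|w|$ decays. Neither case depends on the direction or the strength of the chemotactic drift. The use of scale-invariant quantities goes back to \cite{CKN}, and \cite{SWY} also combines a small-density criterion with heat kernel bounds. The second case is a growth lemma in the spirit of De Giorgi, and the final step uses the method of Hedberg \cite{Hed}.

For the Cahn--Hilliard part we borrow an inequality from \cite{MZ}. Our separation argument is of the kind found in \cite{LP,GP}. To prove uniqueness without separation, we correct mean values by a function supported away from the pure phases; a related localization appears in \cite{BE}. The optimality condition is derived with the adapted cost functional of Barbu \cite{Bar}.

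Section~\ref{S2} contains the assumptions and the results on the state system, which are proved in Sections~\ref{S3} and~\ref{S4}. Section~\ref{S5} treats the differentiability of the chemotaxis subsystem. The last two sections concern the control problem.

\section{Statement of the problem and results}\label{S2}

The set $\Omega$ is a bounded connected open set with smooth boundary $\Gamma$. We put
\[
H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad W=\{v\in H^2(\Omega):\dn v=0\text{ on }\Gamma\}.
\]
The norms of $H$ and $L^p(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_p$, and $\ov v$ is the mean value of $v$ over $\Omega$. On the structure we assume that
\begin{align}
&m,\chi_\ph,\chi_a,c_\ph,c_n,c_\sigma,c_0\in\R,\quad h:\R\to\R\text{ is Lipschitz continuous},\label{H1}\\
&D=\R\text{ or }D=(0,1),\quad F\in C^2(D),\quad \textstyle\inf_DF''>-\infty .\label{H2}
\end{align}
If $D=(0,1)$, we also require
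\begin{equation}\label{H3}
F'(0+)=-\infty,\quad F'(1-)=+\infty,\qquad h(0)\ge0,\quad h(1)\le m .
\end{equation}
We write $S(r)=h(r)-mr$ and let $L$ be a Lipschitz constant of $S$. For a given $U>0$, the data satisfy
\begin{align}
&\ph_0\in W,\quad\ph_0\in D\text{ a.e. in }\Omega,\quad\mu_0:=-\Delta\ph_0+F'(\ph_0)\in V,\label{H4}\\
&0\le a_0\in V,\quad n_0,\sigma_0\in W,\quad 0\le u\in L^2(Q),\quad\|u\|_{L^2(Q)}\le U.\label{H5}
\end{align}

Let $\X=\HT{V^*}\cap C^0([0,T];H)\cap\LT2V$. A \emph{weak solution} is a quintuple such that
\begin{gather*}
\ph,n\in\X,\quad\mu\in\LT2V,\quad\ph\in D\text{ a.e.},\quad F'(\ph)\in L^2(Q),\\
0\le a\in L^2(Q),\quad\sigma\in\X\cap L^\infty(Q),
\end{gather*}
and the following holds. The functions $\ph,n,\sigma$ take their initial values. Equations \eqref{e1}, \eqref{e2}, \eqref{e4} and \eqref{e5} hold in $V^*$ a.e.\ in $(0,T)$, with the Neumann Laplacian. Finally,
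\begin{equation}\label{weak}
-\int_Qa(\dt v+\Delta v)-\chi_a\int_Qa\nabla\sigma\cdot\nabla v=\int_Q(a-a^2+u)v+\iO a_0v(0)
\end{equation}
for all $v\in C^2(\ov Q)$ with $\dn v=0$ and $v(T)=0$. Strong solutions are those in $\Y=\Y_1\times\Y_2\times\Y_3\times\Y_4\times\Y_4$, where
\begin{align*}
\Y_1&=\HT V\cap\LT\infty{W\cap W^{2,6}(\Omega)},\\
\Y_2&=\LT\infty V\cap\LT2{W\cap H^3(\Omega)},\\
\Y_3&=\HT H\cap C^0([0,T];V)\cap\LT2W,\\
\Y_4&=\HT V\cap C^0([0,T];W)\cap\LT2{H^3(\Omega)}.
\end{align*}
The embedding of $\Y_1$ into $C^0([0,T];C^1(\ov\Omega))$ is compact \cite[Cor.~4]{Sim}.

\begin{theorem}\label{main}
Let $d\in\{2,3\}$ and assume \eqref{H1}--\eqref{H5}. Then \eqref{e1}--\eqref{e7} has exactly one weak solution. This solution is strong, and
\begin{equation}\label{stab}
\|(\ph,\mu,a,n,\sigma)\|_\Y\le K_1 .
\end{equation}
The values of $\sigma$ lie in the convex hull of $\{1,\chi_a\}\cup\sigma_0(\ov\Omega)$, and $a>0$ a.e.\ if $a_0>0$ a.e. Moreover, there are $r_\pm\in D$ such that
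\begin{equation}\label{sep}
r_-\le\ph\le r_+\ \text{ in }\ov Q,\qquad\|\ph\|_{\LT\infty{H^3(\Omega)}}\le K_1
\end{equation}
in each of the following cases, where $f(s)$ stands for both $|F'(s)|$ and $|F'(1-s)|$:
\begin{enumerate}
\item[\rm(i)] $D=\R$;
\item[\rm(ii)] $D=(0,1)$, $d=2$ and $\limsup_{s\searrow0}f(s)|\ln s|^{-1/2}=\infty$;
\item[\rm(iii)] $D=(0,1)$, $d=3$ and $\int_0^{1/2}f(s)^6s\,ds=\infty$.
\end{enumerate}
The constants $K_1$ and $r_\pm$ depend only on $\Omega$, $T$, the structure, the initial data and $U$.
\end{theorem}

\begin{theorem}\label{dep}
Under the same assumptions, the solutions corresponding to two controls $u_1,u_2$ as in \eqref{H5} satisfy
\begin{multline}\label{lip}
\|\ph_1-\ph_2\|_{\LT\infty{V^*}\cap\LT2V}+\|a_1-a_2\|_{\Y_3}\\
+\|n_1-n_2\|_{\Y_4}+\|\sigma_1-\sigma_2\|_{\Y_4}\le K_2\|u_1-u_2\|_{L^2(Q)},
\end{multline}
where $K_2$ has the same dependencies as $K_1$. In cases {\rm(i)--(iii)}, if $F\in C^3(D)$, the same bound holds for $\ph_1-\ph_2$ in $\HT{V^*}\cap\LT\infty V\cap\LT2{H^3(\Omega)}$ and for $\mu_1-\mu_2$ in $\LT2V$.
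\end{theorem}

\begin{remark}
These statements contain the two theorems of \cite[Sect.~2]{CGSS}. For $D=(0,1)$, the assumptions made there force $0<h<m$. They also require $|F_1''|\le e^{C(|F_1'|+1)}$ for the convex part $F_1$ of $F$. Then $(e^{CF_1'})'$ is bounded near $0$, so $|F_1'(s)|\ge C^{-1}|\ln s|-c$. The same holds near $1$, which gives (ii). The bounds in $W^{1,4}(0,T;L^4(\Omega))\cap\LT4{W^{2,4}(\Omega)}$ stated there for $n$ and $\sigma$ follow from \eqref{stab}, the equations and the planar embedding $\LT\infty H\cap\LT2V\subset L^4(Q)$.
\end{remark}

\begin{remark}\label{sharp}
If a strong solution exists, the data have the regularity in \eqref{H4}--\eqref{H5}. This is clear for \eqref{H5}. For \eqref{H4}, let $t\searrow0$ in \eqref{e2} and use Fatou's lemma and weak compactness. The conditions on $h$ in \eqref{H3} are necessary for solvability with all data. Indeed, $\ov\ph{}'\le h(0)+L\ov\ph$. If $h(0)<0$ and $\ph_0$ is a small positive constant, then $\ov\ph$ would become negative before time $T$. The case $h(1)>m$ is symmetric.
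\end{remark}

The results on the control problem are Theorems~\ref{exist} and~\ref{nec}. We close this section with some tools. The letter $c$ denotes positive constants with the same dependencies as $K_1$. We often use Ehrling's inequality $\|v\|\le\delta\|\nabla v\|+c_\delta\|v\|_{V^*}$.

For every interval $I\subset(0,T)$, the embedding $V\subset L^6(\Omega)$ and H\"older's inequality give
\begin{equation}\label{short}
\begin{split}
\|v\|_{L^6(\Omega\times I)}&\le c|I|^{1/12}\|v\|_{L^\infty(I;V)},\\
\|v\|_{L^3(\Omega\times I)}&\le c|I|^{1/12}\|v\|_{L^\infty(I;H)\cap L^2(I;V)} .
\end{split}
\end{equation}
The Neumann heat equation on $I$ is well posed in $\X$, $\Y_3$ and $\Y_4$, with constants independent of $I$. The corresponding initial values are in $H$, $V$, $W$, and the sources are in $L^2(I;V^*)$, $L^2(I;H)$, $L^2(I;V)$. Well-posedness persists after adding linear terms whose norm between these spaces is at most $c|I|^{1/12}$, by the contraction principle on finitely many short intervals. We call this the \emph{short-interval argument}.

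The Neumann heat kernel $G$ of $\Omega$ is symmetric and nonnegative, and it has unit mass. There is $r_\Omega\in(0,1]$ such that, for $r\le r_\Omega$ and $\kappa\in(0,1)$,
\begin{align}
&G(t,x,y)+t^{1/2}|\nabla_xG(t,x,y)|\le c\,t^{-d/2}e^{-|x-y|^2/(ct)}\quad\text{if }0<t\le T,\label{G1}\\
&G(t,x,y)\ge c_\kappa r^{-d}>0\quad\text{if }|x-y|\le2r\text{ and }\kappa^2r^2\le t\le r^2.\label{G2}
\end{align}
These classical bounds need no convexity; see \cite{Wang}, and \cite[Lemma~2.2]{SWY} for this form. For $z=(x,t)$ and $z'=(x',t')$, let $\varrho(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$. By \eqref{G1}, $G(t-t',x,x')\le c\varrho^{-d}$ and $|\nabla G(t-t',x,x')|\le c\varrho^{-d-1}$. Finally, the maximal operator
\[
\mathcal Mg(z)=\sup_{r>0}r^{-d-2}\int_{Q\cap\{\varrho(z,\cdot)<r\}}|g|
\]
is of weak type $(1,1)$ and bounded on $L^p(Q)$ for $p>1$ \cite[Ch.~I]{Stein}.

\section{Existence and stability}\label{S3}

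Equations \eqref{e3} and \eqref{e5} involve only $y=(a,\sigma)$, and we solve them first.

\step{Local existence for $a$ and $\sigma$}
The two equations read
\begin{equation}\label{abs}
\dt y-\Delta y=\mathcal Ly+\mathcal B(y,y)+(u,1),
\end{equation}
where $\mathcal Ly=(a,\chi_aa-\sigma)$ and $\mathcal B(y,\tilde y)=-(\chi_a\dive(a\nabla\tilde\sigma)+a\tilde a,\ a\tilde\sigma)$. Let $\Z_I$ be the space $\Y_3\times\Y_4$ over the time interval $I$. In each product we estimate one factor in $L^6$ and the other in $L^3$. By \eqref{short},
\begin{equation}\label{bil}
\begin{split}
\|\mathcal Ly\|_{L^2(I;H\times V)}&\le c|I|^{1/12}\|y\|_{\Z_I},\\
\|\mathcal B(y,\tilde y)\|_{L^2(I;H\times V)}&\le c|I|^{1/12}\|y\|_{\Z_I}\|\tilde y\|_{\Z_I}.
\end{split}
\end{equation}
Hence \eqref{abs} has a solution in $\Z_I$ if $|I|$ is small in terms of $U$ and of the norm of the initial value in $V\times W$. Any solution in $\Z_{(0,T')}$ has $a\ge0$. To see this, test \eqref{e3} by $-a^-$ and use Gronwall's lemma, noting that $\|\nabla\sigma\|_\infty^2+\|a\|_\infty$ is integrable in time. Global existence for \eqref{abs} is therefore a consequence of the next result.

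\begin{proposition}\label{key}
Let $0<T'\le T$. Every weak solution $(a,\sigma)$ of \eqref{e3}, \eqref{e5} on $(0,T')$ with data \eqref{H5} belongs to $\Z_{(0,T')}$. Its norm there is at most $c$, independently of $T'$.
\end{proposition}

The proof takes the next seven steps. Its constants use only an upper bound for $T'$, so we write $T$ for $T'$.

\step{Boundedness property}
Let $[\sigma_-,\sigma_+]$ be the convex hull in Theorem~\ref{main}. The right-hand side of \eqref{e5} is nonpositive where $\sigma>\sigma_+$ and nonnegative where $\sigma<\sigma_-$. Testing by $(\sigma-\sigma_+)^+$ and $-(\sigma-\sigma_-)^-$ gives $\sigma_-\le\sigma\le\sigma_+$. Thus $w=\sigma-\chi_a$ satisfies
\begin{equation}\label{w}
\dt w-\Delta w+aw=1-\sigma,\qquad|w|+|1-\sigma|\le c .
\end{equation}
By Duhamel's formula, for a.e.\ $z=(x,t)\in Q$,
\begin{equation}\label{gradw}
|\nabla w(z)|\le|\nabla\hat w(z)|+c\int_{\Omega\times(0,t)}a\,\varrho(z,\cdot)^{-d-1}.
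\end{equation}
Here $\hat w$ solves the heat equation with initial value $w(0)\in W$ and source $1-\sigma$, so $\|\nabla\hat w\|_{\LT\infty{L^6(\Omega)}}\le c$.

Next, let $t_0\in(0,T]$ and $0\le v\in C^2(\ov\Omega\times[0,t_0])$ with $\dn v=0$. In \eqref{weak}, take $v$ times a nonincreasing cutoff in time that vanishes near $t_0$ and tends to $1$ on $[0,t_0)$. Since $a\ge0$ and $a-a^2\le\frac12-\frac12a^2$, we get
\begin{equation}\label{sub}
\frac12\int a^2v\le\int a(\dt v+\Delta v)+\chi_a\int a\nabla w\cdot\nabla v+\int(u+\tfrac12)v+\iO a_0v(0),
\end{equation}
where the unmarked integrals are over $\Omega\times(0,t_0)$. Taking $v=1$, and testing \eqref{w} by $w$, we obtain
\begin{equation}\label{glob}
\|a\|_{L^2(Q)}+\|\nabla w\|_{L^2(Q)}\le c .
\end{equation}

\step{First a priori estimate: scale-invariant bounds}
Fix $z_0=(x_0,t_0)\in Q$. No constant will depend on $z_0$. Let $Q_r=\{z\in\Omega\times(0,t_0):\varrho(z,z_0)<r\}$ for $0<r\le\infty$, and set
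\begin{gather*}
A(r)=r^{-d}\int_{Q_r}a,\qquad B(r)=r^{2-d}\int_{Q_r}a^2,\qquad E(r)=r^{-d}\int_{Q_r}|\nabla w|^2,\\
P(r)=r\int_{Q_\infty\setminus Q_r}a\,\varrho(z_0,\cdot)^{-d-1},\qquad M(r)=\sup_{s\ge r}\,(r/s)^\alpha\|w\|^2_{L^\infty(Q_s)} .
\end{gather*}
The exponent $\alpha\in(0,1)$ will be chosen later. The function $M$ is nondecreasing, and $M\le c$.

We need cutoffs compatible with the boundary condition. After decreasing $r_\Omega$, there is $\Lambda\ge2$ with the following property. For $r\le r_\Omega$ there is a smooth $\eta_r$ with values in $[0,1]$, equal to $1$ on $Q_{r/\Lambda}$ and to $0$ where $\varrho(z_0,\cdot)\ge r$, such that
\[
\dn\eta_r=0,\qquad|\dt\eta_r|+|\nabla\eta_r|^2+|\Delta\eta_r|\le cr^{-2}.
\]
To construct it, take $\xi\in C_c^\infty((-1,1);[0,1])$ with $\xi=1$ on $[-\frac12,\frac12]$. If $\operatorname{dist}(x_0,\Gamma)\ge r/16$, multiply $\xi((t-t_0)/r^2)$ by $\xi(16|x-x_0|/r)$. Otherwise multiply it by $\xi(4\operatorname{dist}(x,\Gamma)/r)\,\xi(4|\Pi x-\Pi x_0|/r)$, where $\Pi$ is the nearest-point projection onto $\Gamma$.

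Testing \eqref{w} by $\eta_r^2w$ and dropping the term $aw^2\eta_r^2$ gives
\begin{equation}\label{EM}
E(r/\Lambda)\le cM(r)+cr^2 .
\end{equation}
If $v$ is supported in $\ov{Q_r}$, the last two terms of \eqref{sub} are at most
\begin{equation}\label{src}
c\,(r^{(d+2)/2}+r^{5d/6})\sup v\le cr^{d-1}\sup v .
\end{equation}
The choice $v=\eta_r^4$ and Young's inequality therefore yield
\[
\frac14\int a^2\eta_r^4\le cr^{-2}\int a\eta_r^2+cr^{-2}\int_{Q_r}|\nabla w|^2+cr^{d-1}.
\]
It follows that
\begin{equation}\label{B}
B(r/\Lambda)\le c\,(A(r)+E(r)+r).
\end{equation}
Applying Young's inequality to $a\eta_r^2$ as well, we get $B(r/\Lambda)\le c(1+E(r))$. Moreover, $A^2\le cB$ and $P(r)\le c\sum_{j\ge1}2^{-j}A(2^jr)$. Using \eqref{EM} for small radii and \eqref{glob} for large radii, we conclude that
\begin{equation}\label{crit}
A(r)+B(r)+E(r)+P(r)\le c\qquad\text{for all }r>0 .
\end{equation}

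\step{Second a priori estimate: cylinders with small mass}
Let $r\le r_\Omega$ and $0<\delta\le\theta\le1/(2\Lambda^2)$. In this step $c$ is independent of $\theta$, $\delta$ and the number $K\ge1$ introduced below.

Given $\psi\in C_c^\infty(Q_{\theta r};[0,1])$, let $v\ge0$ solve $-\dt v-\Delta v=\psi$ with $\dn v=0$ and $v(t_0)=0$. By \eqref{G1}, the quantity $v+r|\nabla v|$ is at most $cr^2$ in $Q_r$, and at most $c\theta^{d+2}r^2$ in $Q_r\setminus Q_{r/\Lambda^2}$. Inserting $\eta_{r/\Lambda}v$ into \eqref{sub} and using \eqref{src}, we find
\[
\int a\psi\le c\theta^{d+2}\int_{Q_r}a+cr\int_{Q_{r/\Lambda}}a|\nabla w|+cr^{d+1}.
\]
Letting $\psi$ increase to $1$ on $Q_{\theta r}$ gives
\begin{equation}\label{Adec}
A(\theta r)\le c\theta^2A(r)+c\theta^{-d}\bigl(B(r/\Lambda)^{1/2}E(r)^{1/2}+r\bigr).
\end{equation}

For $z\in Q_{\theta r}$, we split the integral in \eqref{gradw} into three parts.
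\begin{itemize}
\item Outside $Q_r$ we have $\varrho(z,\cdot)\ge\varrho(z_0,\cdot)/2$, so this part is at most $cP(r)/r$.
\item The part over $Q_r\cap\{\varrho(z,\cdot)\ge\delta r\}$ is at most $\delta^{-d-1}A(r)/r$.
\item The rest is bounded by the convolution of $a\mathbf 1_{Q_{r/\Lambda}}$ with a kernel of $L^1$ norm $c\delta r$. Its squared $L^2$ norm is at most $c\delta^2r^dB(r/\Lambda)$.
\end{itemize}
The term $\nabla\hat w$ contributes at most $c(\theta r)^{2-d/3}\le cr$ to $E(\theta r)$. Also, $P(\theta r)\le\theta P(r)+\theta^{-d}A(r)$. Therefore
\begin{equation}\label{Edec}
E(\theta r)+P(\theta r)^2\le c\theta^2P(r)^2+c\delta^{-2d-2}A(r)^2+c\theta^{-d}\delta^2B(r/\Lambda)+cr .
\end{equation}

Set $X(r)=A(r)+K(E(r)+P(r)^2)+r^{1/2}$. Then $E(r)\le X(r)/K$, and $B(r/\Lambda)\le cX(r)$ by \eqref{B}. So \eqref{Adec} and \eqref{Edec} imply
\[
X(\theta r)\le c\Bigl(\theta^{1/2}+\theta^{-d}K^{-1/2}+K\theta^{-d}\delta^2+K\delta^{-2d-2}A(r)+K\theta^{-d}r^{1/2}\Bigr)X(r).
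\]
Choose $\theta$, $K$, $\delta$, $\eps>0$ and $r_1\le r_\Omega$, in this order, so that each of the five terms is at most $1/(10c)$ when $A(r)\le\eps$ and $r\le r_1$. These numbers are now fixed, and
\begin{equation}\label{small}
r\le r_1,\quad A(r)\le\eps\qquad\Longrightarrow\qquad X(\theta r)\le\tfrac12X(r).
\end{equation}

\step{Third a priori estimate: cylinders with large mass}
Suppose that $r\le r_1$ and $A(r)>\eps$. For $\kappa\in(0,\frac12)$, consider
\[
Z=\{(x,t)\in Q_r:\ a(x,t)\ge\kappa r^{-2},\ t\le t_0-2\kappa^2r^2\}.
\]
Since $B(r)\le c$, the Cauchy--Schwarz inequality gives $\int_{Q_r\setminus Z}a\le c\kappa r^d$. Fix $\kappa$ so that this is at most $\eps r^d/2$. Then $\int_Za\ge\eps r^d/2$, and $B(r)\le c$ yields $|Z|\ge r^{d+2}/c$.

By \eqref{w}, $(\dt-\Delta)w^2+2aw^2\le C_0$ in the weak sense, with $C_0\le c$. Let $t_1=\max\{t_0-r^2,0\}$, and let $\Phi$ solve the Neumann problem
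\[
\dt\Phi-\Delta\Phi=C_0,\qquad\Phi(x,t_1)=M(r)\,(1+\alpha|x-x_0|/r).
\]
As $\max\{1,s\}^\alpha\le1+\alpha s$, the definition of $M$ and the continuity of $w$ with values in $H$ give $w^2(t_1)\le\Phi(t_1)$. Hence $\Psi:=\Phi-w^2\ge0$. Also $\Phi\ge M(r)$, and \eqref{G1} gives
\[
\Phi\le(1+c\alpha)M(r)+C_0r^2\quad\text{in }Q_r,
\]
with $c$ independent of $\alpha$. Since $2aw^2\ge\kappa r^{-2}\mathbf 1_Z\,(M(r)-\Psi)$, we have
\[
\dt\Psi-\Delta\Psi+r^{-2}\Psi\ge\kappa r^{-2}M(r)\mathbf 1_Z .
\]
Duhamel's formula and \eqref{G2} show that, in $Q_{\kappa r}$,
\[
\Psi\ge e^{-1}\kappa c_\kappa r^{-d-2}|Z|\,M(r)\ge\gamma M(r),
\]
where $\gamma>0$ does not depend on $\alpha$, $r$ or $z_0$.

Now fix $\alpha$ so small that $1+c\alpha-\gamma\le2^{-\alpha}$. Then $w^2\le2^{-\alpha}M(r)+C_0r^2$ in $Q_{\kappa r}$. In the supremum defining $M(\kappa r/2)$, the radii $s\ge\kappa r$ contribute at most $2^{-\alpha}M(r)$. Thus
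\begin{equation}\label{large}
r\le r_1,\quad A(r)>\eps\qquad\Longrightarrow\qquad M(\kappa r/2)\le2^{-\alpha}M(r)+C_0r^2 .
\end{equation}

\step{Iteration}
By \eqref{crit}, $X\le C_1$ on $(0,r_1]$, with $C_1\le c$. Put $s_j=\theta^jr_1$, and fix $j_0\ge1$ with $2^{-j_0}C_1\le\eps$ and $\theta^{j_0}\le\kappa/2$. Let $j_1$ be the first index with $X(s_{j_1})\le\eps$, or $j_1=\infty$ if there is none. Since $A\le X$, \eqref{small} gives
\begin{equation}\label{after}
E(s_j)\le X(s_j)\le2^{j_1-j}\eps\qquad\text{for }j\ge j_1 .
\end{equation}
If $j+j_0<j_1$, then $A(s_i)>\eps$ for some $i$ with $j\le i<j+j_0$. Otherwise \eqref{small} would give $X(s_{j+j_0})\le\eps$. By \eqref{large} and the monotonicity of $M$,
\[
M(s_{j+2j_0})\le2^{-\alpha}M(s_j)+C_0s_j^2\qquad\text{whenever }j+j_0<j_1 .
\]
Hence $M(s_j)\le cq^{\min\{j,j_1\}}$ for all $j$, with $q\in(0,1)$ depending only on $\alpha$, $\theta$ and $j_0$. For $j\le2j_1$, \eqref{EM} gives $E(s_{j+1})\le c(q^{j/2}+s_j^2)$. For $j>2j_1$, \eqref{after} gives $E(s_{j+1})\le2^{-j/2}\eps$. Together with \eqref{crit}, this provides $\lambda\in(0,1)$, independent of $z_0$, such that
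\begin{equation}\label{morrey}
E(r)\le cr^{2\lambda}\qquad\text{for all }r>0 .
\end{equation}

\step{Fourth a priori estimate: higher integrability}
Let $\hat a\in\Y_3$ solve the heat equation with initial value $a_0$ and source $u+\frac12$. Then $\|\hat a\|_{L^6(Q)}\le c$. Use \eqref{sub} on $(0,T)$ with the solutions of the backward heat equation that vanish at $T$ and have nonnegative sources in $C_c^\infty(Q)$. By Fubini's theorem, for a.e.\ $z_0\in Q$,
\[
a(z_0)\le\hat a(z_0)+c\int_{Q_\infty}a|\nabla w|\,\varrho(z_0,\cdot)^{-d-1}
=\hat a(z_0)+c\int_0^\infty r^{-d-2}\int_{Q_r}a|\nabla w|\;dr .
\]
By \eqref{crit}, $\int_{Q_r}a^2\le cr^{d+2}\min\{\mathcal M(a^2)(z_0),r^{-4}\}$. The Cauchy--Schwarz inequality and \eqref{morrey} then give
\[
a\le\hat a+c\int_0^\infty r^{\lambda-1}\min\{\mathcal M(a^2)^{1/2},r^{-2}\}\,dr\le\hat a+c\,\mathcal M(a^2)^{\tau/2},\qquad\tau:=1-\frac\lambda2<1 .
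\]
The weak type inequality and \eqref{glob} bound $a$ in $L^p(Q)$ for $p<2/\tau$. By the strong type inequality, a bound in $L^p(Q)$ with $p>2$ gives one with the exponent $\min\{p/\tau,6\}$. After finitely many steps, and by \eqref{gradw},
\begin{equation}\label{L6}
\|a\|_{L^6(Q)}+\|\nabla\sigma\|_{L^6(Q)}\le c .
\end{equation}

\step{Consequences}
By \eqref{L6}, both $a\nabla\sigma$ and $a-a^2+u$ are bounded in $L^2(Q)$. The test functions just used show that very weak solutions of the heat equation are unique. So \eqref{weak} gives $\|a\|_\X\le c$. The right-hand side of \eqref{e5} is then bounded in $\LT2V$, whence $\|\sigma\|_{\Y_4}\le c$. Finally, $a$ solves
\[
\dt a-\Delta a+\chi_a\nabla\sigma\cdot\nabla a=g,\qquad g:=a-a^2+u-\chi_aa\Delta\sigma,
\]
and $g$ is bounded in $L^2(Q)$ by \eqref{short} and \eqref{L6}. For this fixed $g$, the short-interval argument provides a solution bounded in $\Y_3$. There is at most one solution in $\X$, by Gronwall's lemma and $\nabla\sigma\in\LT2{L^\infty(\Omega)}$. Hence $\|a\|_{\Y_3}\le c$, and Proposition~\ref{key} is proved. \qed

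\step{Positivity}
Testing \eqref{e3} by $1/(a+s)$, with $s>0$, gives
\[
\frac d{dt}\iO\ln(a+s)\ge-\frac{\chi_a^2}4\|\nabla\sigma\|^2-\iO a .
\]
Integrate in time, divide by $|\ln s|$ and let $s\searrow0$. Dominated convergence yields $|\{a(t)=0\}|\le|\{a_0=0\}|$.

\step{The regularized problem for $\ph$, $\mu$ and $n$}
Fix $\ell\ge0$ with $F''+\ell\ge1$. Then $\beta(r)=F'(r)+\ell r$ is an increasing bijection from $D$ onto $\R$. Let $r_*$ be its zero and $D_k=\{|\beta|\le k\}$. Choose $\xi_k\in C_c^0(D;[0,1])$ equal to $1$ on $D_k$, and define on $\R$
\[
\beta_k(r)=\int_{r_*}^r\bigl(1+\xi_k(\beta'-1)\bigr),\qquad F_k'(r)=\beta_k(r)-\ell r,\qquad\pi_k(r)=r_*+\int_{r_*}^r\xi_k\ \in D .
\]
Thus $\beta_k'\ge1$ is bounded, $\beta_k=\beta$ on $D_k$, and $|\beta_k|\le|\beta|$ on $D$. Put $S_k=S$ if $D=\R$, and $S_k(r)=S(\pi_k(r))+L(\pi_k(r)-r)$ otherwise. Then $S_k=S$ on $D_k$ and $|S_k'|\le L$. If $D=(0,1)$, the monotonicity of $S(r)+Lr$ and \eqref{H3} give
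\begin{equation}\label{Sk}
-Lr\le S_k(r)\le L(1-r)\qquad\text{for all }r\in\R .
\end{equation}

For $g\in V$, the equation $-\Delta v+\beta_k(v)=g$ has a unique solution $v\in W\cap H^3(\Omega)$. Testing by $|\beta_k(v)|^{p-2}\beta_k(v)$ and using elliptic regularity, we get
\begin{equation}\label{ell}
\|\beta_k(v)\|_p\le\|g\|_p\quad(2\le p<\infty),\qquad\|v\|_{W^{2,6}(\Omega)}\le c(1+\|g\|_V).
\end{equation}
Let $\ph_{0,k}$ be the solution for $g=\mu_0+\ell\ph_0$. By monotonicity,
\[
\|\ph_{0,k}-\ph_0\|_V\le\|\beta(\ph_0)-\beta_k(\ph_0)\|\to0 .
\]
In particular, $-\Delta\ph_{0,k}+F_k'(\ph_{0,k})\to\mu_0$ in $V$.

Problem $(P_k)$ is \eqref{e1}--\eqref{e7} with $F_k,S_k,\ph_{0,k}$ in place of $F,S,\ph_0$. The pair $(a,\sigma)$ is already known, and the remaining nonlinearities are globally Lipschitz. We use the Galerkin scheme built on the Neumann eigenfunctions. All tests below are admissible in that scheme, and the discrete values of $\mu(0)$ converge in $V$. The scheme therefore yields a solution of $(P_k)$ that obeys the following estimates, which are uniform for large $k$. We omit the index $k$ and set $\tilde\mu=\mu-\chi_\ph n$.

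\step{Fifth a priori estimate}
Test \eqref{e1}, \eqref{e2} and \eqref{e4} by $\ph$, $-\Delta\ph$ and $n$. As $\beta_k'\ge0$,
\[
\frac d{dt}(\|\ph\|^2+\|n\|^2)+\|\Delta\ph\|^2+\|\nabla n\|^2\le c(1+\|\ph\|^2+\|n\|^2).
\]
Gronwall's lemma and parabolic regularity in \eqref{e4} give
\[
\|\ph\|_{\LT\infty H\cap\LT2W}+\|n\|_{\Y_4}\le c .
\]

\step{Control of the mean value}
The values of $\ov\ph$ lie in a compact interval $D_*\subset D$ that contains $r_*$ and does not depend on $k$. For $D=\R$ this follows from the last estimate. For $D=(0,1)$ it follows from $\ov{\ph_0}\in(0,1)$ and \eqref{Sk}, which gives $-L\ov\ph\le\ov\ph{}'\le L(1-\ov\ph)$.

Choose $\delta_0>0$ with $D_*+[-\delta_0,\delta_0]\subset D$. As in \cite{MZ},
\[
\beta_k(r)(r-r')\ge\delta_0|\beta_k(r)|-c\qquad\text{for }r\in\R,\ r'\in D_* .
\]
Indeed, the two factors have the same sign if $\operatorname{dist}(r,D_*)\ge\delta_0$, and they are bounded otherwise. Testing \eqref{e2} by $\ph-\ov\ph$ now gives $\|\beta_k(\ph)\|_1\le c(1+\|\nabla\tilde\mu\|)$. Taking the mean in \eqref{e2} and comparing terms in \eqref{e1}, we obtain
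\begin{equation}\label{mean}
\|\tilde\mu\|_V+\|\dt\ph\|_{V^*}\le c(1+\|\nabla\tilde\mu\|).
\end{equation}

\step{Sixth a priori estimate}
By \eqref{mean}, there is $C_2\le c$ such that
\[
\mathcal E:=\frac12\|\nabla\tilde\mu\|^2-\iO S_k(\ph)\tilde\mu+C_2\ge\frac14\|\nabla\tilde\mu\|^2+1 .
\]
Test \eqref{e1} by $\dt\tilde\mu$, and the time derivative of \eqref{e2} by $\dt\ph$. Using Ehrling's inequality and \eqref{mean}, we find
\begin{align*}
\mathcal E'+\|\nabla\dt\ph\|^2&\le\bigl(\ell\|\dt\ph\|+|\chi_\ph|\,\|\dt n\|+L\|\tilde\mu\|\bigr)\|\dt\ph\|\\
&\le\tfrac12\|\nabla\dt\ph\|^2+c\,\mathcal E+c\|\dt n\|^2 .
\end{align*}
Hence $\mu$ is bounded in $\LT\infty V$ and $\ph$ in $\HT V$. After the Galerkin limit, \eqref{ell} and elliptic regularity in \eqref{e1} give
\begin{equation}\label{unif}
\|\ph_k\|_{\Y_1}+\|\mu_k\|_{\Y_2}+\|n_k\|_{\Y_4}+\sup_{t\in[0,T]}\|\beta_k(\ph_k(t))\|_6\le c .
\end{equation}

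\step{Passage to the limit}
Along a subsequence, $\ph_k\to\ph$ uniformly, and $\mu_k,n_k$ converge weakly. At points where $\ph\in D$, we have $\beta_k(\ph_k)\to\beta(\ph)$ and $S_k(\ph_k)\to S(\ph)$. At all other points $|\beta_k(\ph_k)|\to\infty$, because $|\beta_k|\ge j$ outside $D_j$ for $k\ge j$. By Fatou's lemma, $\ph(t)\in D$ a.e.\ in $\Omega$ for every $t$, and
\begin{equation}\label{beta}
\|\beta(\ph(t))\|_6\le c,\qquad\|\beta(\ph(t))\|_p\le c\sqrt p\quad\text{if }d=2,\ p\ge2 .
\end{equation}
The second bound uses \eqref{ell} and the planar inequality $\|g\|_p\le c\sqrt p\,\|g\|_V$. The limit is therefore a strong solution satisfying \eqref{stab}.

\step{Separation property}
In case (i), $\ph$ is bounded by \eqref{stab}. Let $D=(0,1)$, and let $\ph(t)$ attain its minimum $\delta\ge0$ at $x_*$. Then $\nabla\ph(x_*,t)=0$; if $x_*\in\Gamma$, this uses \eqref{e6}. Since $W^{2,6}(\Omega)\subset C^{1,1/2}(\ov\Omega)$, we have $\ph(x,t)\le\delta+c|x-x_*|^{3/2}$. Hence
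\[
|\{\ph(t)<s\}|\ge s^2/c\qquad\text{for }2\delta<s<r_* .
\]
In case (ii), \eqref{beta} with $p=|\ln s|$ gives $|\beta(s)|\le c|\ln s|^{1/2}$ for $2\delta<s<\min\{r_*,e^{-2}\}$. In case (iii), the layer cake formula and \eqref{beta} give $\int_{2\delta}^{r_*}|\beta(s)|^6s\,ds\le c$ whenever $2\delta<r_*$. In both cases $\delta\ge1/c$. The endpoint $1$ is treated in the same way. Thus $F'(\ph)$ is bounded in $\LT\infty V$, and \eqref{e2} completes the proof of \eqref{sep}. \qed

\section{Uniqueness and continuous dependence}\label{S4}

Let the index $1$ refer to the solution constructed above for $u_1$, and the index $2$ to any weak solution for $u_2$. Symbols without an index denote differences. By Proposition~\ref{key}, both pairs $y_i=(a_i,\sigma_i)$ are bounded in $\Y_3\times\Y_4$. Their difference solves
\[
\dt y-\Delta y=\mathcal Ly+\mathcal B(y,y_1)+\mathcal B(y_2,y)+(u,0).
\]
So \eqref{bil} and the short-interval argument give
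\begin{equation}\label{lipy}
\|a\|_{\Y_3}+\|\sigma\|_{\Y_4}\le c\|u\|_{L^2(Q)} .
\end{equation}

\step{A weight supported away from the pure phases}
Take $\Theta\in C_c^1(D;[0,1])$ equal to $1$ near $D_*$. The function $\ph_1(t)$ is uniformly Lipschitz, and it attains its mean value, which lies in $D_*$. Hence $\ov{\Theta(\ph_1)}\ge1/c$. The weight $\zeta=\Theta(\ph_1)/\ov{\Theta(\ph_1)}$ thus satisfies
\begin{equation}\label{zeta}
\ov\zeta=1,\qquad0\le\zeta\le c,\qquad\|\zeta\|_{\HT H\cap\LT\infty V}\le c .
\end{equation}
The function $\psi=\ph-\ov\ph\zeta$ has zero mean. We claim that, a.e.\ in $(0,T)$,
\begin{equation}\label{mono}
\iO\bigl(\beta(\ph_1)-\beta(\ph_2)\bigr)\psi\ge-c\,(1+\|\beta(\ph_2)\|_1)\,|\ov\ph|^2 .
\end{equation}
Choose $\delta_1>0$ with $D':=\operatorname{supp}\Theta+[-\delta_1,\delta_1]\subset D$. The integrand can be negative only where $|\ph|<|\ov\ph|\zeta$. If $|\ov\ph|\,\|\zeta\|_\infty\le\delta_1$, then $\ph_1,\ph_2\in D'$ at such points. As $\beta$ is Lipschitz on $D'$, the integrand is at least $-c|\ov\ph|^2$. In the opposite case $|\ov\ph|\le c|\ov\ph|^2$, while monotonicity bounds the integral from below by $-c|\ov\ph|\,\|\beta(\ph_1)-\beta(\ph_2)\|_1$. This proves \eqref{mono}.

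\step{First estimate}
With $g=S(\ph_1)-S(\ph_2)$ we have $\ov\ph{}'=\ov g$ and
\[
\dt\psi-\Delta(\mu-\chi_\ph n)=g-\ov g\zeta-\ov\ph\,\dt\zeta .
\]
Let $\mathcal N$ be the inverse of the Neumann operator $-\Delta$ on functions with zero mean. Set $Y=\|\nabla\mathcal N\psi\|^2+|\ov\ph|^2+\|n\|^2$, so that $\|\ph\|_{V^*}^2\le cY$. Test the last equation by $\mathcal N\psi$, and the differences of \eqref{e2} and \eqref{e4} by $\psi$ and $n$. By \eqref{zeta} and \eqref{mono},
\[
Y'+\|\nabla\ph\|^2\le c\|\ph\|^2+c\bigl(1+\|\dt\zeta\|+\|\beta(\ph_2)\|_1\bigr)Y+c\|\sigma\|^2 .
\]
Ehrling's inequality absorbs the term $c\|\ph\|^2$, and the coefficient of $Y$ is integrable. If $u_1=u_2$, then $\sigma=0$, and Gronwall's lemma gives $\ph=n=0$, hence $\mu=0$. This completes the proof of Theorem~\ref{main}.

In particular, the second solution also satisfies \eqref{stab}. For general controls, Gronwall's lemma and parabolic regularity in \eqref{e4} now give
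\begin{equation}\label{lipphi}
\|\ph\|_{\LT\infty{V^*}\cap\LT2V}+\|n\|_{\Y_4}\le c\|\sigma\|_{\LT2V}.
\end{equation}
Together with \eqref{lipy}, this is \eqref{lip}.

\step{Second estimate}
Assume \eqref{sep} and $F\in C^3(D)$. As the gradients $\nabla\ph_i$ are bounded, $\|F'(\ph_1)-F'(\ph_2)\|_V\le c\|\ph\|_V$. Testing the difference of \eqref{e1} by $-\Delta\ph$ gives
\[
\frac d{dt}\|\nabla\ph\|^2+\|\nabla\Delta\ph\|^2\le c(\|\ph\|_V^2+\|n\|_V^2).
\]
The remaining assertions of Theorem~\ref{dep} follow from \eqref{lip}, elliptic regularity and the equations. \qed

\section{An auxiliary result}\label{S5}

In \cite{CGSS}, derivatives with respect to the control are taken only along admissible increments. For the chemotaxis subsystem this restriction can be removed.

\begin{theorem}\label{aux}
Let $0\le u^*\in L^2(Q)$ correspond to $y^*=(a^*,\sigma^*)$. The map $u\mapsto(a,\sigma)$ extends to a $C^\infty$ map from a neighborhood of $u^*$ in $L^2(Q)$ into $\Y_3\times\Y_4$. For $g\in L^2(Q)$, the Neumann problem
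\begin{equation}\label{adj35}
\begin{split}
&-\dt p_3-\Delta p_3-\chi_a\nabla\sigma^*\cdot\nabla p_3+(2a^*-1)p_3+(\sigma^*-\chi_a)p_5=0,\\
&-\dt p_5-\Delta p_5+\chi_a\dive(a^*\nabla p_3)+(1+a^*)p_5=g,\qquad p_3(T)=p_5(T)=0,
\end{split}
\end{equation}
has a unique solution in $\Y_3\times\X$. If $\mathcal R$ denotes the map $u\mapsto\sigma$, then
\begin{equation}\label{dual}
\int_Qg\,\mathcal R'(u^*)v=\int_Qp_3v\qquad\text{for all }v\in L^2(Q).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{bil}, equation \eqref{abs} is given by a continuous polynomial map. Its linearization is
\[
\dt y-\Delta y=\mathcal Ly+\mathcal B(y,y^*)+\mathcal B(y^*,y)+(v,\tilde v),\qquad y(0)=0 .
\]
By the short-interval argument, this problem is well posed for $(v,\tilde v)\in\LT2{H\times V}$. The implicit function theorem gives the extension, and its derivative is the solution with $\tilde v=0$.

By \eqref{short}, the field $a^*\nabla p_3$ and all other lower-order terms in \eqref{adj35} have $L^2(\Omega\times I)$ norm at most $c|I|^{1/12}$ times the norm of $(p_3,p_5)$ on $I$. So the same argument solves \eqref{adj35}. Testing the linearized equations by $p_3$ and $p_5$ and integrating by parts gives \eqref{dual}.
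\end{proof}

\section{The control problem}\label{S6}

We keep the assumptions of Theorem~\ref{main} on the structure and the initial data. In addition, let
\[
b_1,b_2\ge0,\quad b_3>0,\quad\ph_Q\in L^2(Q),\quad\ph_\Omega\in V,
\]
and let $\Uad$ be a nonempty closed convex set of nonnegative functions in $L^2(Q)$. The set $\{0\le u\le u_{\max}\}$ of \cite{CGSS} is an example. We write $\J(u)$ for the cost \eqref{cost} evaluated at $u$ and its state.

\begin{theorem}\label{exist}
The functional $\J$ attains its minimum on $\Uad$.
\end{theorem}

\begin{proof}
Since $b_3>0$, a minimizing sequence has a subsequence $u_j$ converging weakly to some $u\in\Uad$. The pairs $(a_j,\sigma_j)$ are bounded in $\Y_3\times\Y_4$, hence relatively compact in $\LT2{V\times W}$. This suffices to pass to the limit in \eqref{abs}, and uniqueness gives
\begin{equation}\label{wc}
\mathcal R(u_j)\to\mathcal R(u)\quad\text{in }\LT2W .
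\end{equation}
By \eqref{lipphi} and \eqref{stab}, the functions $\ph_j$ converge uniformly to the state of $u$. Lower semicontinuity concludes the proof.
\end{proof}

\section{Necessary conditions for optimality}\label{S7}

Assume now that $h$ is also of class $C^1$. Let $u^*\in\Uad$ have the state $(\ph^*,\mu^*,a^*,n^*,\sigma^*)$, and put $Q^\circ=\{z\in\ov Q:\ph^*(z)\in D\}$. This set is relatively open, and every time slice of its complement has measure zero. It equals $\ov Q$ in cases (i)--(iii).

An \emph{adjoint state} is a quintuple $(p_1,\dots,p_5)$ with the following properties. First,
\begin{gather}
p_1\in\Y_2,\qquad p_2=-\Delta p_1,\qquad F''(\ph^*)p_2^2\in L^1(Q),\qquad p_4\in\Y_4,\notag\\
-\dt p_4-\Delta p_4=\chi_\ph p_2+c_np_4,\qquad p_4(T)=0 .\label{adj4}
\end{gather}
Second, for all $v\in H^1(Q)$ with $v(0)=0$ and compact support in $Q^\circ$,
\begin{multline}\label{adj1}
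\int_Q\Bigl(p_1\dt v+\nabla p_2\cdot\nabla v+\bigl(F''(\ph^*)p_2-S'(\ph^*)p_1-(\chi_\ph+c_\ph)p_4\bigr)v\Bigr)\\
=b_1\int_Q(\ph^*-\ph_Q)v+b_2\iO(\ph^*(T)-\ph_\Omega)v(T).
\end{multline}
Third, $(p_3,p_5)$ solves \eqref{adj35} with $g=c_\sigma p_4$. If $Q^\circ=\ov Q$, then \eqref{adj1} implies $p_1\in\HT{V^*}$, and we recover the adjoint problem of \cite{CGSS}.

\begin{theorem}\label{nec}
Every optimal control $u^*$ has an adjoint state such that
\begin{equation}\label{vi}
\int_Q(p_3+b_3u^*)(u-u^*)\ge0\qquad\text{for all }u\in\Uad .
\end{equation}
Thus $u^*$ is the projection of $-p_3/b_3$ onto $\Uad$ in $L^2(Q)$. If $Q^\circ=\ov Q$, the adjoint state is unique.
\end{theorem}

\begin{proof}
Each problem $(P_k)$ satisfies our assumptions with $D=\R$, so the preceding results apply to it. Let $\J_k(u)$ be its cost.

\step{Approximating controls}
As in Theorem~\ref{exist}, the functional $\J_k(u)+\frac12\|u-u^*\|_{L^2(Q)}^2$ has a minimizer $u_k$ on $\Uad$. Comparison with $u^*$ shows that these minimizers are bounded. Let $\tilde u$ be the weak limit of a subsequence.

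In view of \eqref{wc}, the passage to the limit in Section~\ref{S3} applies with the varying controls $u_k$. By uniqueness, the states $\ph_k$ of $u_k$ in $(P_k)$ converge uniformly to the state of $\tilde u$. Likewise $\J_k(u^*)\to\J(u^*)$. Therefore
\[
\J(\tilde u)+\tfrac12\limsup_k\|u_k-u^*\|_{L^2(Q)}^2\le\J(u^*)\le\J(\tilde u).
\]
Hence $u_k\to u^*$ in $L^2(Q)$ and $\ph_k\to\ph^*$ uniformly.

\step{Approximating optimality condition}
Consider \eqref{adj4}--\eqref{adj1} with $F_k,S_k,\ph_k$ in place of $F,S,\ph^*$, and with no restriction on the support of $v$. This linear parabolic system has bounded coefficients and a final value for $p_1$ in $V$. The Galerkin method gives a solution with $p_{1,k}\in\HT{V^*}\cap\Y_2$, $p_{2,k}=-\Delta p_{1,k}$ and $p_{4,k}\in\Y_4$.

Fix $k$ and $u\in\Uad$. For $s\in(0,1]$, let $\ph^s,n^s,\sigma^s$ solve $(P_k)$ with the control $u_k+s(u-u_k)$. Set $(\psi,\nu,\omega)=(\ph^s-\ph_k,n^s-n_k,\sigma^s-\sigma_k)/s$. Then
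\begin{gather*}
\dt\psi-\Delta(-\Delta\psi+f_s\psi-\chi_\ph\nu)=g_s\psi,\\
\dt\nu-\Delta\nu=(\chi_\ph+c_\ph)\psi+c_n\nu+c_\sigma\omega,
\end{gather*}
where $f_s$ and $g_s$ are the averages of $F_k''$ and $S_k'$ between $\ph_k$ and $\ph^s$. Testing by $p_{1,k}$ and $p_{4,k}$ gives
\begin{multline*}
b_1\int_Q(\ph_k-\ph_Q)\psi+b_2\iO(\ph_k(T)-\ph_\Omega)\psi(T)\\
=c_\sigma\int_Qp_{4,k}\,\omega+\int_Q\bigl((F_k''(\ph_k)-f_s)p_{2,k}+(g_s-S_k'(\ph_k))p_{1,k}\bigr)\psi .
\end{multline*}
Let $s\searrow0$. By \eqref{lip}, $\psi$ stays bounded in $\LT\infty{V^*}\cap\LT2V$. By compactness, $\ph^s\to\ph_k$ in $C^0([0,T];C^1(\ov\Omega))$. So the last integral tends to zero. The quadratic remainders of the cost do too, since
\[
s\|\psi\|^2_{L^2(Q)}\to0,\qquad s\|\psi(T)\|^2\le\|\psi(T)\|_{V^*}\|(\ph^s-\ph_k)(T)\|_V\to0 .
\]
The minimality of $u_k$ and Theorem~\ref{aux} thus yield
\begin{equation}\label{vik}
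c_\sigma\int_Qp_{4,k}\,\mathcal R'(u_k)(u-u_k)+\int_Q(b_3u_k+u_k-u^*)(u-u_k)\ge0 .
\end{equation}

\step{A priori estimate}
Build the weight $\zeta_k$ from $\ph_k$ as in Section~\ref{S4}. By \eqref{unif}, it satisfies \eqref{zeta} uniformly in $k$, and $|F_k''(\ph_k)|\zeta_k\le c$. We omit the index on the adjoint variables and set
\[
\rho=\iO p_1\zeta_k,\qquad Y=\|\nabla p_1\|^2+\rho^2+\|p_4\|^2 .
\]
Since $\ov{\zeta_k}=1$, Poincar\'e's inequality gives $\|p_1\|_V^2\le cY$. Testing the equation for $p_1$ by $\zeta_k$, we get
\[
|\rho'|\le c\bigl(\|p_2\|_V+(1+\|\dt\zeta_k\|)Y^{1/2}+\|\ph_k-\ph_Q\|\bigr).
\]
Now test that equation by $p_2$, and \eqref{adj4} by $p_4$. Using $\|p_2\|^2\le\|\nabla p_1\|\,\|\nabla p_2\|$, we obtain
\[
-Y'+\|\nabla p_2\|^2+\iO\beta_k'(\ph_k)p_2^2\le c(1+\|\dt\zeta_k\|)Y+c\|\ph_k-\ph_Q\|^2,\qquad Y(T)\le c .
\]
By Gronwall's lemma, $p_{1,k}$ is bounded in $\Y_2$ and $\beta_k'(\ph_k)p_{2,k}^2$ in $L^1(Q)$. By \eqref{adj4}, $p_{4,k}$ is bounded in $\Y_4$.

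\step{Conclusion}
Take weak limits along a subsequence. On compact subsets of $Q^\circ$, the coefficients $F_k''(\ph_k)$ and $S_k'(\ph_k)$ converge uniformly to $F''(\ph^*)$ and $S'(\ph^*)$. This gives \eqref{adj4} and \eqref{adj1}. Lower semicontinuity on these subsets gives $F''(\ph^*)p_2^2\in L^1(Q)$. As $\mathcal R'$ is continuous, \eqref{vik} passes to the limit, and \eqref{dual} turns the result into \eqref{vi}.

If $Q^\circ=\ov Q$, the last a priori estimate applies to the difference of two adjoint states, with zero data. It shows that $p_1,p_2,p_4$ are unique, and Theorem~\ref{aux} then determines $p_3$ and $p_5$.
\end{proof}

\end{document}
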